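\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tlc}{C^\infty_{tlc}(\Omega)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Deviations for self affine Delone sets]{A short proof of the deviation theorem for self affine Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schmieding and Trevi\~no that the action of a self-affinity on top-degree cohomology bounds the ergodic integrals of a Delone set. After one takes the supremum over the pattern space, renormalization gives a scalar inequality between consecutive scales, and the theorem follows from it by induction. We also show by examples that the original statement needs three corrections, and we prove it with these made.
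\end{abstract}

\maketitle

\section{Introduction}

A Delone set models the positions of the atoms in a quasicrystal. Averages of local quantities over large regions, such as cluster frequencies, are ergodic averages for the translation action on its pattern space. Schmieding and Trevi\~no \cite{ST} showed that for a self-affine set the errors in these averages are governed by the eigenvalues of a map on cohomology, down to the size of the boundary of the region.

The aim of this paper is to derive their theorem from one inequality. Let $N_t(f)$ be the largest modulus of an ergodic integral of $f$ at scale $t$, over all base points, and let $U$ be the renormalization operator on functions. Then $N_{t+1}(f)=N_t(Uf)$, and so for every complex number $\nu$
\begin{equation}\label{eqn:step}
N_{t+1}(f)\le |\nu|\,N_t(f)+N_t\big((U-\nu)f\big).
\end{equation}
If the class of $f$ is a generalized eigenvector for $\nu$, finitely many applications of $U-\nu$ turn $f$ into a divergence, whose integrals are boundary terms. Inequality (\ref{eqn:step}) carries that bound back to $f$.

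\subsection{Statement of results}
Let $\Lambda\subset\R^d$ be a Delone set of finite local complexity. Its \emph{pattern space} $\Omega$ is the closure of its translates in the local topology. As in \cite{ST}, the action $\varphi_s(\omega)=\omega-s$ on the compact space $\Omega$ is assumed minimal, with a unique invariant probability measure $\mu$.

\begin{definition}
$\Lambda$ is \emph{renormalizable of finite type} (RFT) if the \v{C}ech cohomology $H^*(\Omega;\C)$ has finite dimension and there are an expanding matrix $A=\exp a$, with $a$ real, and a $\mu$-preserving homeomorphism $\Phi$ of $\Omega$ such that
\begin{equation}\label{eqn:conj}
\Phi\circ\varphi_s=\varphi_{As}\circ\Phi\qquad(s\in\R^d).
\end{equation}
\end{definition}

Let $\lambda_d$ be an eigenvalue of $A$ of least modulus. Let $m$ be the largest size of a Jordan block of $A$ for an eigenvalue of that modulus, so that $m=1$ when $A$ is diagonalizable over $\C$. Put
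$$\nu_1=\det A,\qquad \theta=\nu_1/|\lambda_d|\ge1 .$$
Let $\mathcal A$ be the map induced by $\Phi$ on $H^d(\Omega;\C)$, and let $\nu_i$ be its distinct eigenvalues; $\nu_1$ is the eigenvalue of the volume class. Fix a Jordan basis $\{\eta_{i,j,k}\}$, with $(\mathcal A-\nu_i)\eta_{i,j,k}=\eta_{i,j-1,k}$ and $\eta_{i,0,k}=0$. Let $I^+$ be the set of indices with $|\nu_i|\ge\theta$. The corresponding vectors span the \emph{rapidly expanding subspace}, of dimension $\rho=|I^+|$. For these indices put
$$s_i=\frac{\log|\nu_i|}{\log\nu_1},\qquad
L(i,j,T)=\begin{cases}(\log T)^{j-1}&\text{if }|\nu_i|>\theta,\\ (\log T)^{j+m-1}&\text{if }|\nu_i|=\theta.\end{cases}$$
We write $(i',j',k')<(i,j,k)$ if $L(i',j',T)T^{ds_{i'}}$ grows strictly faster than $L(i,j,T)T^{ds_i}$ as $T\to\infty$.

Let $g_t=\exp(ta)$ and $\sigma=d/\log\nu_1$. The averaging sets are $B_T=g_{\sigma\log T}B_0$, of volume $\mathrm{Vol}(B_0)T^d$. We allow any bounded open $B_0$ with $\mathcal H^{d-1}(\partial B_0)<\infty$, which includes the \emph{good Lipschitz domains} of \cite{ST}. A \emph{stellar time cube} is a polytope whose faces come in pairs of translates, such that the linear hyperplane parallel to each face is preserved by all $g_t$ and acts uniquely ergodically on $\Omega$.

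A function $f$ on $\Omega$ has \emph{range $r$} if $f(\omega)$ depends only on the points of $\omega$ within distance $r$ of the origin. The space $\tlc$ of \emph{transversally locally constant} functions consists of the functions of finite range that are smooth along orbits.

\begin{theorem}[Deviations of ergodic averages]\label{thm:main}
Let $\Lambda$ be RFT. There are $\rho$ $\R^d$-invariant distributions $\mathcal D_{i,j,k}$ on $\tlc$, indexed by $I^+$, with the following property. For each $B_0$ as above and each $r>0$ there is a constant $C$ such that, for all $f\in\tlc$ of range $r$ and all $\Lambda_0\in\Omega$:
\begin{enumerate}
\item If $(i,j,k)\in I^+$ and $\mathcal D_{i',j',k'}(f)=0$ for all $(i',j',k')<(i,j,k)$, then for $T>3$
$$\left|\int_{B_T}f(\varphi_s\Lambda_0)\,ds\right|\le C\,L(i,j,T)\,T^{d\frac{\log|\nu_i|}{\log\nu_1}}\|f\|_\infty .$$
\item If $\mathcal D_{i,j,k}(f)=0$ for all $(i,j,k)\in I^+$, then for $T>0$
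$$\left|\int_{B_T}f(\varphi_s\Lambda_0)\,ds\right|\le C\,(1+\log^+T)^{m-1}\,T^{d\left(1-\frac{\log|\lambda_d|}{\log\nu_1}\right)}\|f\|_\infty .$$
\item If $f$ is as in \textup{(2)} and $B_0$ is a stellar time cube, then, uniformly in $\Lambda_0$,
$$\lim_{T\to\infty}T^{-d\left(1-\frac{\log|\lambda_d|}{\log\nu_1}\right)}\int_{B_T}f(\varphi_s\Lambda_0)\,ds=0 .$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:corr}
This is \cite[Theorem 1]{ST} with three corrections. At each of these points the original wording is false, as \S\ref{sec:ex} shows.

(a) The constants in \cite{ST} are written as if independent of $f$, although the proof there lets them depend on $f$. Some dependence is always necessary (\S\ref{subsec:exC}). Here they depend on $f$ only through its range.

(b) For $m=1$ all our rates are those of \cite{ST}, and for every $m$ so are the rates with $|\nu_i|>\theta$. For $m>1$ the rates at the boundary scale carry an extra factor $(\log T)^{m-1}$, because the area of $\partial B_T$ does. Without this factor, (2) fails (\S\ref{subsec:exJ}). We do not claim that its exponent is optimal.

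(c) In \cite{ST} the faces of a time cube are required to be orthogonal to eigenvectors of $A$. This agrees with our definition when $a$ is symmetric, for instance for the usual logarithm of a dilation or of a positive diagonal matrix. What the proof in \cite[Lemma 6]{ST} uses is that $g_t$ moves each face parallel to itself, so we have put that in the definition. For faces that $g_t$ tilts, (3) can fail (\S\ref{subsec:exT}), and we do not assert it.
\end{remark}

\subsection{Context}
The control of ergodic integrals by a renormalization acting on cohomology goes back to Zorich \cite{Z} and Forni \cite{F02}. For substitutions, deviation bounds were found by Adamczewski \cite{Ad} in dimension one, and by Sadun \cite{S11} and Bufetov and Solomyak \cite{BS} for self-similar tilings. The self-affine theorem is due to Schmieding and Trevi\~no \cite{ST}. They later obtained bounds on the exponents for random substitutions \cite{ST2}, and Trevi\~no \cite{T} extended the results of \cite{ST} to transversally H\"older functions, relying on the arguments given there.

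We keep three ideas from \cite{ST}: the distributions are coordinates in cohomology, scales are related by a change of variables, and coboundaries are bounded by Stokes' theorem. Estimating ergodic integrals through a difference equation with a small remainder is also a known device; see Flaminio and Forni \cite{FF} and Forni \cite{F20a,F20b}. So is writing a long ergodic integral as a short one of an iterate of a transfer operator; see \cite{FGL}.

The simplification comes from applying the recursion to the supremum over $\Omega$, one factor $U-\nu$ at a time. The proof in \cite{ST} uses Smale space theory to find a periodic point of $\Phi$. It then argues that $\Phi$ is a local map and compares its actions on approximating complexes, expands the powers of a Jordan block into double binomial sums, extracts limits of currents, and finally passes from one base point to the others. None of these steps is needed here. Dispensing with locality also has a use of its own, since conjugacies of pattern spaces need not be local \cite{RS}.

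\subsection{Organization}
In \S\ref{sec:cohom} we recall how functions represent cohomology classes. Inequality (\ref{eqn:step}) is proved in \S\ref{sec:renorm} and Theorem \ref{thm:main} in \S\ref{sec:erg}. The examples of \S\ref{sec:ex} serve only to justify Remark \ref{rem:corr}.

\section{Pattern spaces and cohomology}\label{sec:cohom}

Let $\mathcal C\supset\tlc$ be the space of functions on $\Omega$ whose derivatives along orbits, of all orders $\ge0$, exist and are continuous on $\Omega$. The \emph{coboundaries} are the elements of
$$\mathcal B=\{\dv V: V\in\mathcal C^d\},$$
where the divergence is taken along orbits. Restriction to the orbit of $\Lambda$ identifies $\tlc$ with the smooth pattern equivariant functions on $\R^d$ \cite{K,KP}.

We use two standard de Rham theorems. The leafwise forms with transversally locally constant coefficients give a fine resolution of the constant sheaf $\C$ \cite{KP}. Those with coefficients in $\mathcal C$ give a fine resolution of the sheaf $\C_\tau$ of continuous functions that are locally constant along orbits \cite[Ch.~III]{MS}. Identifying $f$ with $f\,ds_1\wedge\dots\wedge ds_d$, we get in top degree
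$$H^d(\Omega;\C)=\tlc\big/\dv\big(\tlc^d\big),\qquad H^d(\Omega;\C_\tau)=\mathcal C/\mathcal B .$$
We write $[f]\in H^d(\Omega;\C)$ for the class of $f\in\tlc$. It is unchanged by translations, because
\begin{equation}\label{eqn:inv}
f\circ\varphi_v-f=\dv\Big(v\int_0^1f\circ\varphi_{\tau v}\,d\tau\Big).
\end{equation}

\section{Renormalization}\label{sec:renorm}

By (\ref{eqn:conj}), pulling back leafwise $d$-forms by $\Phi$ is the operator
$$U:\mathcal C\to\mathcal C,\qquad Uf=\nu_1\,f\circ\Phi .$$

\begin{lemma}\label{lem:nat}
If $f\in\tlc$ and $(\mathcal A-\nu)^j[f]=0$, then $(U-\nu)^jf\in\mathcal B$.
\end{lemma}
\begin{proof}
The inclusion of the first resolution of \S\ref{sec:cohom} in the second induces the coefficient map $\iota:H^d(\Omega;\C)\to H^d(\Omega;\C_\tau)$, so $\iota[f]=f+\mathcal B$. Pull-back by $\Phi$ acts on both sheaves, compatibly with $\C\subset\C_\tau$, and it acts on the second resolution. Hence $\iota\mathcal A=U\iota$, and the lemma follows.
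\end{proof}

Fix $B_0$. For $t\ge0$ define a seminorm on $\mathcal C$ by
$$N_t(f)=\sup_{\omega\in\Omega}\left|\int_{g_tB_0}f(\varphi_s\omega)\,ds\right| .$$
The substitution $s\mapsto As$ and (\ref{eqn:conj}) give
$$\int_{g_{t+1}B_0}f(\varphi_s\Phi\omega)\,ds=\int_{g_tB_0}(Uf)(\varphi_s\omega)\,ds .$$
Since $\Phi$ is onto, $N_{t+1}(f)=N_t(Uf)$. Writing $Uf=\nu f+(U-\nu)f$ proves (\ref{eqn:step}).

\section{Ergodic integrals}\label{sec:erg}

\subsection{Averaging sets and coboundaries}
Put $b(t)=(1+t)^{m-1}\theta^t$.

\begin{lemma}\label{lem:bdry}
There is a constant $C$ with $N_t(\dv V)\le C\,b(t)\|V\|_\infty$ for all $V\in\mathcal C^d$ and $t\ge0$. If $B_0$ is a stellar time cube, then $m=1$ and $N_t(\dv V)=o(\theta^t)$.
\end{lemma}
\begin{proof}
A bounded open set with $\mathcal H^{d-1}(\partial B_0)<\infty$ has finite perimeter \cite[Proposition 3.62]{AFP}. That is, $|\int_{B_0}\dv X|\le C\sup|X|$ for all $C^1$ vector fields $X$ on $\R^d$. Apply this to $X(x)=g_t^{-1}V(\varphi_{g_tx}\omega)$, whose divergence is $(\dv V)(\varphi_{g_tx}\omega)$. It gives
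$$N_t(\dv V)\le C\,\nu_1^t\,\|g_t^{-1}\|\,\|V\|_\infty ,$$
and $\|g_t^{-1}\|=O((1+t)^{m-1}|\lambda_d|^{-t})$ by the Jordan form of $A$.

Now let $B_0$ be a stellar time cube. Let $F$ be a face, with normal $\mathbf n$ and parallel hyperplane $H$. As $H$ is invariant, $g_t^{\top}\mathbf n=\lambda^t\mathbf n$ for some $\lambda\ge|\lambda_d|$. The normals span $\R^d$, so $m=1$. The face $g_tF$ is parallel to $H$ and has area $(\nu_1/\lambda)^t|F|\le\theta^t|F|$. Subtracting a constant from $V$, we may assume $\int V\,d\mu=0$. Since $A$ is expanding, the sets $g_tF$ are translates of a F{\o}lner family in $H$. By unique ergodicity of $H$, the averages of $V$ over them tend to $0$ uniformly in $\omega$. So the flux through each face is $o(\theta^t)$, and the divergence theorem finishes the proof.
\end{proof}

\subsection{Growth of ergodic integrals}

\begin{proposition}\label{prop:growth}
Let $f\in\mathcal C$ satisfy $(U-\nu)^jf\in\mathcal B$, where $j\ge1$. Then for $t\ge0$
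$$N_t(f)=\begin{cases}
O\big((1+t)^{j-1}|\nu|^t\big)&\text{if }|\nu|>\theta,\\
O\big((1+t)^{j}\,b(t)\big)&\text{if }|\nu|=\theta,\\
O\big(b(t)\big)&\text{if }|\nu|<\theta.
\end{cases}$$
In the last case, $N_t(f)=o(\theta^t)$ if $B_0$ is a stellar time cube.
\end{proposition}
\begin{proof}
We use induction on $j$. Let $h=(U-\nu)f$. Then $N_t(h)$ is estimated by Lemma \ref{lem:bdry} if $j=1$, and by the inductive hypothesis if $j>1$. Note that $N_t(f)$ is bounded for $0\le t\le1$.

If $|\nu|\ge\theta$, put $q(t)=|\nu|^{-t}N_t(f)$. By (\ref{eqn:step}),
$$q(t+1)\le q(t)+|\nu|^{-t-1}N_t(h).$$
When $|\nu|>\theta$, the last term decays exponentially for $j=1$ and is $O((1+t)^{j-2})$ for $j>1$. When $|\nu|=\theta$, it is $O((1+t)^{j+m-2})$. Adding $\lfloor t\rfloor$ such increments gives the first two bounds.

If $|\nu|<\theta$, put $q(t)=N_t(f)/b(t)$. By (\ref{eqn:step}) and $b(t+1)\ge\theta b(t)\ge b(t)$,
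$$q(t+1)\le\frac{|\nu|}{\theta}\,q(t)+\frac{N_t(h)}{b(t)} .$$
The last term is bounded and $|\nu|/\theta<1$, so $q$ is bounded. For a stellar time cube the last term tends to $0$. Then $\limsup q\le(|\nu|/\theta)\limsup q$, so $q\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every index, in $I^+$ or not, choose $f_{i,j,k}\in\tlc$ representing $\eta_{i,j,k}$, and let $\mathcal D_{i,j,k}(f)$ be the coefficient of $\eta_{i,j,k}$ in $[f]$. These functionals are invariant by (\ref{eqn:inv}), and
\begin{equation}\label{eqn:dec}
f=\sum_{i,j,k}\mathcal D_{i,j,k}(f)\,f_{i,j,k}+\dv V
\end{equation}
for some $V\in\tlc^d$. By Lemma \ref{lem:bdry},
$$N_t(f)\le\sum_{i,j,k}|\mathcal D_{i,j,k}(f)|\,N_t(f_{i,j,k})+C\,b(t)\|V\|_\infty .$$
By Lemma \ref{lem:nat}, Proposition \ref{prop:growth} applies to $f_{i,j,k}$ with $\nu=\nu_i$. Take $t=\sigma\log T$, so that
$$|\nu_i|^t=T^{ds_i},\qquad \theta^t=T^{d\left(1-\frac{\log|\lambda_d|}{\log\nu_1}\right)} .$$
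For $T>3$, a term with index in $I^+$ is $O(L(i,j,T)T^{ds_i})$. Every other term is $O(b(t))$, and $b(t)$ grows more slowly than each of those rates. Dropping the terms that vanish gives (1), and gives (2) for $T\ge1$. For $T<1$, (2) follows from the trivial bound $\mathrm{Vol}(B_0)T^d\|f\|_\infty$. Under the hypothesis of (3), each remaining term of (\ref{eqn:dec}) has $N_t=o(\theta^t)$.

This proves the theorem with $\sum|\mathcal D_{i,j,k}(f)|+\|V\|_\infty$ as the factor depending on $f$. The next lemma bounds that factor by $C_r\|f\|_\infty$.
\end{proof}

\subsection{The constant}
The following lemma is needed only if one wants a single constant for all functions of a given range. It also shows that the $\mathcal D_{i,j,k}$ are continuous on the functions of each range.

\begin{lemma}\label{lem:const}
If $f$ has range $r$, then \textup{(\ref{eqn:dec})} holds with $\sum|\mathcal D_{i,j,k}(f)|+\|V\|_\infty\le C_r\|f\|_\infty$.
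\end{lemma}
\begin{proof}
We work with pattern equivariant functions on $\R^d$. Fix $\psi(y)=\psi_1(y_1)\cdots\psi_1(y_d)$, where $\psi_1\ge0$ is smooth, has integral one and is supported in a compact interval $J$. Take it so wide that $\Sigma=\sum_{x\in\Lambda}\psi(\cdot-x)$ is everywhere positive. Then
$$f=\sum_{x\in\Lambda}u_x(\cdot-x),\qquad u_x(y)=f(x+y)\,\psi(y)/\Sigma(x+y).$$
Each $u_x$ is supported in $J^d$ and bounded by $\|f\|_\infty$. It is determined by the cluster of $\Lambda-x$ in a ball whose radius depends only on $r$.

Let $\Pi_l$ integrate a function over $y_1,\dots,y_l$ and multiply the result by $\psi_1(y_1)\cdots\psi_1(y_l)$. Let $W_x$ be the vector field whose $l$th component is $\int_{-\infty}^{y_l}(\Pi_{l-1}-\Pi_l)u_x$. It is supported in $J^d$, it is $O(\|f\|_\infty)$, and $\dv W_x=u_x-(\int u_x)\psi$. Summing over $x$ gives
$$f=\sum_Kc_K\psi_K+\dv W,\qquad |c_K|+\|W\|_\infty=O(\|f\|_\infty),$$
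with $W$ pattern equivariant. Here $K$ runs over the finitely many clusters above, and $\psi_K$ is the sum of $\psi(\cdot-x)$ over the points $x$ with cluster $K$. The $\psi_K$ do not depend on $f$, so we may fix a decomposition (\ref{eqn:dec}) of each and substitute.
\end{proof}

\section{Examples}\label{sec:ex}

In each example the test function has the form $P-P\circ\varphi_v$. It is therefore annihilated by every invariant functional, and no other choice of distributions would avoid the corrections.

\subsection{The constant must depend on the function}\label{subsec:exC}
Let $\Lambda$ be any RFT set. The action is free, since a period $v\ne0$ of $\omega$ would give $\Phi^{-n}\omega$ the arbitrarily short period $A^{-n}v$. Given $T$, choose $v$ so that $\overline{B_T}$ and $\overline{B_T}+v$ are disjoint. They parametrize two disjoint compact pieces of the orbit of $\Lambda$. Take $P\in\tlc$ with values in $[0,1]$, equal to $1$ on the first piece and $0$ on the second. Then $f=P-P\circ\varphi_v$ has $\|f\|_\infty\le1$ and integral $\mathrm{Vol}(B_0)T^d$ over $B_T$. So no single constant works in (2) for all $f$.

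\subsection{Two Toeplitz sets}
Let $A$ be either $3\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $-3\,\mathrm{Id}$. In both cases $A\Z^2=3\Z^2$ and $\theta=3$. Let $D=\{-1,0,1\}^2$ and $D'=\{\pm1\}^2$. On arrays $x:\Z^2\to D\setminus D'$ define a substitution by
$$\zeta(x)(\delta+Aw)=\begin{cases}x(w)&\text{if }\delta\in D',\\ \delta&\text{if }\delta\in D\setminus D'.\end{cases}$$
Iterating $\delta+Aw\mapsto w$ gives each $v\in\Z^2$ a sequence of digits in $D$. Their second coordinates are, up to sign, the balanced ternary digits of $v_2$, and so eventually vanish. Let $z(v)$ be the first digit outside $D'$. Then $\zeta(z)=z$. The array $z$ is $3^k\Z^2$-periodic off a periodic set of density $(4/9)^k$, and these sets decrease to the empty set. Thus $z$ is repetitive and has uniform frequencies.

Form $\Lambda$ by adding to each $v\in\Z^2$ the point $v+(l/20,0)$, where $l\in\{1,\dots,5\}$ numbers the letter $z(v)$. Then $\Omega$ is the suspension of the orbit closure $X$ of $z$. The continuous map $\Phi(x-s)=\zeta(x)-As$ satisfies (\ref{eqn:conj}). It is onto by minimality and preserves $\mu$ by unique ergodicity. It is also injective. Indeed, no $x\in X$ is constant, so $3\Z^2$ is the only coset of $3\Z^2$ on which $\zeta(x)$ is identically $0$; once this coset is located, $x$ can be read off.

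Since $\|A^{-1}\|<2/3$, pull-back by $\Phi$ takes forms of range $r$ to forms of range $\frac23r+r_0$, for a fixed $r_0$. So a power of $\Phi^*$ embeds any finite-dimensional subspace of $H^*(\Omega;\C)$ in the space of classes of range $3r_0+1$. That space is finite dimensional, because forms of bounded range are pulled back from a single finite complex \cite[Ch.~5]{S08}. Hence $\Lambda$ is RFT. Below, $Q=(0,1/2)^2$, and functions are written on the orbit of $\Lambda$.

\subsection{A Jordan block}\label{subsec:exJ}
Take the first matrix and $B_0=Q$. Let $\chi$ be the indicator function of $\{z=0\}$, and let $c(\xi)$ be the mean of $\chi(v)e^{-2\pi i\xi\cdot v}$ over $\Z^2$. It exists because $\chi$ is a limit in mean of periodic functions. Separating the first digit gives
$$c(\xi)=\tfrac19\mathbf 1_{\Z^2}(A^{\top}\xi)+\tfrac49\cos(2\pi\xi_1)\cos(2\pi\xi_2)\,c(A^{\top}\xi).$$
Hence $c(0)=\frac15$, and $|c(\xi)|\ge\frac19-\frac4{45}=\frac1{45}$ whenever $A^{\top}\xi\in\Z^2$.

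Let $n=3^k$ and $\xi=(3^{-k},-1)$. Modulo $\Z^2$ we have $(A^{\top})^{k-l}\xi\equiv3^{-l}(1,k-l)$, so
$$|c(\xi)|\ge\tfrac1{45}\big(\tfrac49\big)^{k-1}\prod_{l=2}^k\big|\cos(2\pi3^{-l})\cos(2\pi(k-l)3^{-l})\big|\ge\big(\tfrac49\big)^ke^{-O(\log^2k)} .$$
For the last step, use $|\cos(2\pi p\,3^{-l})|\ge3^{-l}$, valid for all integers $p$, on the $O(\log k)$ factors with $3^l\le10k$. In the other factors the angles are at most $2\pi k3^{-l}<1$, so their product is bounded below.

Let $\psi$ be a smooth bump function with $|\hat\psi|\ge1/2$ on the disc of radius $2$. Put
$$P=\sum_{v\in\Z^2}\chi(v)\psi(\cdot-v),\qquad f=P-P\big(\cdot+(0,\tfrac12)\big).$$
The mean of $f(s)e^{-2\pi i\xi\cdot s}$ is $2\hat\psi(\xi)c(\xi)$. Since $(A^{\top})^n\xi=(3^{n-k},0)$,
$$\left|\int_{A^nQ}e^{2\pi i\xi\cdot s}\,ds\right|=9^n\left|\int_Qe^{2\pi i3^{n-k}x_1}\,dx\right|=\frac{3^{n+k}}{2\pi}.$$
The product of these two quantities is, in modulus, the mean of $e^{-2\pi i\xi\cdot y}\int_{A^nQ}f(y+s)\,ds$ over $y$. It is therefore at most $N_n(f)$, and
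$$N_n(f)/\theta^n\ge(4/3)^ke^{-O(\log^2k)}\longrightarrow\infty .$$
So (2) fails without the logarithm, even if the constant may depend on $f$.

\subsection{Tilted faces}\label{subsec:exT}
Take $A=-3\,\mathrm{Id}$, with $g_t$ equal to $3^t$ times the rotation by $\pi t$. Let $B_0=g_{-\tau}Q$, where $\tan\pi\tau$ is irrational. Every side of $B_0$ is orthogonal to an eigenvector of $A$. The flows along the sides are uniquely ergodic. Indeed, each real $f\in\tlc$ lies between two continuous $3^k\Z^2$-periodic functions whose means differ by $o(1)$ as $k\to\infty$, and lines of irrational slope equidistribute uniformly on every such torus. So $B_0$ meets the wording of the definition in \cite{ST}.

Let $P(s)=\frac12\sin2\pi s_2$ and $f=P-P(\cdot+(0,\frac12))=\sin2\pi s_2$. For $t=\tau+2n$ we have $g_tB_0=9^nQ$, and the integral of $f$ over this square is $9^n/2\pi$. This is a fixed nonzero multiple of $\theta^t$, so the conclusion of (3) fails.

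\end{document}
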